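\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{eg}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\PS{PS}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\AGL{AGL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Alt{Alt}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\NH}{{\mathcal N}}

\begin{document}

\title{The structure of quasiparabolic subgroups\\ of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a subgroup of an arbitrary Coxeter group is quasiparabolic
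precisely when the inversions of its generators satisfy a parity condition.
This yields a single construction that produces every quasiparabolic
subgroup. It also proves the conjectures of Rains and Vazirani on normal
subgroups and parabolic closures, and reduces the classification of
quasiparabolic classes of involutions to finite groups. We then show that if
a quasiparabolic subgroup preserves a suitable subspace, the nil-Hecke ring
restricted to that subspace is free over a ring attached to the subgroup.
This explains why Coxeter degrees and degrees of modular invariants occur in
the Poincar\'e series of these subgroups.
\end{abstract}

\tableofcontents

\section{Introduction}

Rains and Vazirani \cite{RV} introduced quasiparabolic subgroups $H$ of a
Coxeter group $W$ as a setting in which $W/H$ carries both a Bruhat order
and a deformation to a module over the Hecke algebra. Their axioms compare
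heights for every coset and every reflection. Although the axioms have strong
consequences, they say little about how to find such subgroups. Several
finite examples were discovered by computer, and the affine examples that
motivated the theory were left conjectural.

The examples also posed a problem of their own. The quotient
\[
\PS_H(q)=\PS_W(q)/\PS_{W/H}(q)
\]
of Poincar\'e series behaves as though $H$ were a reflection group. For a
copy of $H_4$ inside $E_8$ it is the Poincar\'e series of $H_4$. For
$\AGL_3(2)\subset S_8$ it records the degrees of a ring of invariants in
characteristic $2$. No explanation of these coincidences was given.

Later work has dealt with particular families. Lu \cite{Lu} classified the
quasiparabolic subgroups of the finite classical groups, using his theorem
that the even ones are generated by rotations. Marberg \cite{Mar} studied
quasiparabolic conjugacy classes and constructed bar operators for those
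consisting of involutions. Zhang \cite{Zh} proved quasiparabolicity for
affine fixed-point-free involutions.

Our purpose is to describe the whole class, for all Coxeter groups at once.
In Section \ref{sec:parity} we prove that $H$ is quasiparabolic if and only
if it has a set of generators $h$ such that every coset other than $H$
contains an even number of inversions of $h$ (Theorem \ref{thm:parity}).
Heights do not appear in this condition.

Section \ref{sec:constrs} draws the structural consequences. Any family of
quasiparabolic subgroups generates a quasiparabolic subgroup. Every
quasiparabolic subgroup is obtained from the trivial one by repeatedly
identifying two cosets with the same lower neighbors (Theorem
\ref{thm:twins}). We also prove the two conjectures of \cite[\S3]{RV}, on the
canonical normal subgroup and on parabolic closures (Theorems
\ref{thm:normal} and \ref{thm:closure}).

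In Section \ref{sec:inv} we show that quasiparabolicity of a class of
involutions can be tested in a few finite parabolic subgroups. This extends
the theory of perfect involutions to infinite groups.

Section \ref{sec:nil} contains our second main result, Theorem
\ref{thm:free}. A quasiparabolic subgroup need not deform to a subalgebra of
the Hecke algebra. We show that when $H$ preserves a subspace on which
proportionality of roots reflects the cosets of $H$, there is a substitute:
a ring attached to $H$, over which the restricted nil-Hecke ring of $W$ is
free with basis $W/H$. In Section \ref{sec:PS} we deduce that $\PS_H(q)$ then
has nonnegative coefficients, and prove a formula of Chevalley type for it.
We also extend to arbitrary Coxeter groups a factorization that Hultman
\cite[\S5]{Hul} obtained for finite ones. Section \ref{sec:egs} applies these
results to the examples above.

We do not settle the conjecture of \cite[\S8]{RV} on the existence of
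$R$-polynomials, and our results on Poincar\'e series cover only subgroups
that preserve a suitable subspace.

Throughout, $(W,S)$ is a Coxeter system of finite rank with set of
reflections $R(W)$. We use the basic facts in \cite{Hum} without comment.
For $J\subset S$ we write $W_J$ for the standard parabolic subgroup, $\Phi_J$
for its roots, and $w_J$ for its longest element when it is finite.

\section{The parity criterion}\label{sec:parity}

\begin{defn}[\cite{RV}]
Let $X$ be a $W$-set with a function $\hgt:X\to\Z$ that changes by at most
$1$ under each $s\in S$. It is \emph{quasiparabolic} if the following hold
for all $x\in X$, $r\in R(W)$ and $s\in S$.
\begin{itemize}
\item[(QP1)] If $\hgt(rx)=\hgt(x)$, then $rx=x$.
\item[(QP2)] If $\hgt(rx)>\hgt(x)$ and $\hgt(srx)<\hgt(sx)$, then $rx=sx$.
\end{itemize}
A subgroup $H$ is \emph{quasiparabolic} if $W/H$ is, the height of a coset
being the least length of its elements.
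\end{defn}

Call $x$ and $y$ \emph{adjacent} if $y=rx\ne x$ for some reflection $r$.
Let $L(x)$ be the set of points adjacent to $x$ and of smaller height.

We identify finite sets with their sums over $\F_2$, so that $+$ denotes
symmetric difference. The inversion sets
$\Inv(w)=\{r\in R(W):\ell(wr)<\ell(w)\}$ form the reflection cocycle of
Dyer \cite{Dy}:
\begin{equation}\label{eq:cocycle}
\Inv(vw)=\Inv(w)+w^{-1}\Inv(v)w.
\end{equation}
Thus for any word $w=s_1\cdots s_k$ we have $\Inv(w)=\sum_i r_i$, where
\begin{equation}\label{eq:ri}
r_i=s_k\cdots s_{i+1}s_is_{i+1}\cdots s_k.
\end{equation}
Define a linear operator on $\F_2[W]$ by
\[
\delta w=\sum_{r\in\Inv(w)}wr.
\]
Equation \eqref{eq:cocycle} says that $\delta$ is a derivation, and
$\delta s=1$ for $s\in S$. In characteristic $2$ the square of a derivation
is a derivation, so $\delta^2=0$.

For any subgroup $H$, let $L_H(w)$ be the image of $\delta w$ in
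$\F_2[W/H]$, with the term $wH$ deleted. The Leibniz rule gives
\begin{align}
L_H(wh)&=L_H(w)+wL_H(h)\qquad (h\in H),\label{eq:right}\\
L_H(sw)&=\begin{cases}sL_H(w)+wH& swH\ne wH,\\ sL_H(w)& swH=wH.\end{cases}
\label{eq:left}
\end{align}

\begin{defn}
An element $h\in H$ is \emph{paired in $H$} if every left coset other than
$H$ contains an even number of elements of $\Inv(h)$. Equivalently,
$L_H(h)=0$.
\end{defn}

\begin{thm}\label{thm:parity}
For a subgroup $H\subset W$, the following are equivalent.
\begin{itemize}
\item[(1)] $H$ is quasiparabolic.
\item[(2)] Every element of $H$ is paired in $H$.
\item[(3)] $H$ is generated by elements that are paired in $H$.
\end{itemize}
When they hold, $L_H(w)=L(wH)$ for all $w\in W$.
\end{thm}

\begin{proof}
By \eqref{eq:right} the paired elements form a subgroup, so (2) and (3) are
equivalent.

Assume (1). Adjacent points have different heights by QP1. By QP2, a simple
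reflection $s$ preserves the order of these heights unless it exchanges the
two points. Hence $L(sx)=sL(x)+x$ if $sx\ne x$, and $L(sx)=sL(x)$ otherwise.
Since $L(H)$ is empty, comparison with \eqref{eq:left} gives
$L_H(w)=L(wH)$. Taking $w\in H$ gives (2).

Assume (2). By \eqref{eq:right}, the set $L_H(w)$ depends only on $x=wH$;
call it $L'(x)$. Computing it from a shortest representative shows that
$L'(x)\subset L(x)$. For $y\ne x$, equation \eqref{eq:left} gives
\begin{equation}\label{eq:transport}
\begin{aligned}
sy\in L'(sx)&\iff y\in L'(x)&&\text{if }y\ne sx,\\
sy\in L'(sx)&\iff y\notin L'(x)&&\text{if }y=sx.
\end{aligned}
\end{equation}
Consider the property of a pair $\{x,y\}$ that exactly one of
$y\in L'(x)$ and $x\in L'(y)$ holds. By \eqref{eq:transport}, it is
$W$-invariant and holds for each pair $\{x,sx\}$ with $sx\ne x$. Every
adjacent pair is a translate of such a pair. Therefore adjacent points have
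different heights, which is QP1, and $L'=L$.

Finally, suppose $\hgt(rx)>\hgt(x)$ and $rx\ne sx$. Then $x\in L(rx)$, so
$sx\in L(srx)$ by \eqref{eq:transport}. This is QP2.
\end{proof}

The following fact will help us to identify the reflections in a coset.

\begin{lem}\label{lem:rotation}
If $r\ne r'$ are reflections, then some conjugate of $r$ by a power of $rr'$
lies in $\Inv(rr')$.
\end{lem}

\begin{proof}
Put $g=rr'$, and let $\alpha$ be the positive root of $r$. If the claim
fails, all the roots $g^j\alpha$, $j\in\Z$, are positive. If $g$ has finite
order, it is a nontrivial rotation of a plane containing $\alpha$, and these
roots sum to zero. If $g$ has infinite order, they are distinct, and
$rg^j\alpha=-g^{-j}\alpha$ shows that $r$ has infinitely many inversions.
Both cases are impossible.
\end{proof}

\section{Constructions}\label{sec:constrs}

Suppose $K\subset H$. Each coset of $H$ other than $H$ is a union of cosets
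of $K$ other than $K$, so an element paired in $K$ is paired in $H$.
Moreover, inversion sets are the same in a standard parabolic subgroup as in
$W$. Theorem \ref{thm:parity} therefore gives the following.

\begin{cor}\label{cor:join}
Any family of quasiparabolic subgroups of $W$, or of its standard parabolic
subgroups, generates a quasiparabolic subgroup of $W$. In particular, the
quasiparabolic subgroups form a complete lattice, and every subgroup of $W$
contains a largest one.
\end{cor}

We next describe how to move upward in this lattice.

\begin{defn}
Let $K$ be quasiparabolic. Distinct cosets $x=aK$ and $y=bK$ are
\emph{twins} if $L(x)$ and $L(y)$ agree outside $\{x,y\}$. We then say that
$\langle K,b^{-1}a\rangle$ is obtained from $K$ by \emph{fusing twins}.
\end{defn}

\begin{thm}\label{thm:twins}
A subgroup of $W$ is quasiparabolic if and only if it is the union of a
finite or infinite sequence
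\[
1=K_0\subset K_1\subset K_2\subset\cdots
\]
in which each term is obtained from its predecessor by fusing twins.
\end{thm}

\begin{proof}
Whenever $K\subset H$, one obtains $L_H(w)$ by projecting $L_K(w)$ to
$\F_2[W/H]$ and deleting $wH$. If $H=\langle K,b^{-1}a\rangle$ comes from
fusing twins, it follows that $L_H(a)=L_H(b)$. By \eqref{eq:right},
$b^{-1}a$ is paired in $H$, so $H$ is quasiparabolic. Together with
Corollary \ref{cor:join}, this proves sufficiency.

Conversely, let $K\subsetneq H$ both be quasiparabolic, and let
$\pi:W/K\to W/H$ be the projection. Among pairs $x\ne y$ with
$\pi(x)=\pi(y)$ and $\hgt(x)\le\hgt(y)$, minimize first $\hgt(y)$ and then
$\hgt(x)$. The map $\pi$ is injective on points lower than $y$, and
$L(x)+L(y)$ consists of such points. Since $L_H$ is constant on cosets of
$H$, the projection of $L(x)+L(y)$ vanishes away from $\pi(x)$. So any
$z\in L(x)+L(y)$ has $\pi(z)=\pi(x)$. Our choice of $x$ gives
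$\hgt(x)\le\hgt(z)<\hgt(y)$, whence $z=x$. Thus $x$ and $y$ are twins, and
fusing them gives a larger subgroup of $H$.

Repeat this step, starting from $K=1$, and fix $d$. As long as $\pi$ is not
injective on the finitely many cosets of height at most $d$, the step
reduces their number. Hence $K$ eventually contains every element of $H$ of
length at most $d$.
\end{proof}

For a quasiparabolic subgroup $H$, put
\[
N=\langle\, rr' : r,r'\in R(W),\ rH=r'H\ne H\,\rangle.
\]
This is the normal subgroup of $H$ constructed at the end of \cite[\S3]{RV}.
There it is generated by the elements $w^{-1}srw$ for which $r$, $s$ and
$x=wH$ satisfy the hypotheses of QP2. (We read the inequalities as strict,
as in \cite[\S4]{RV}.) Each such element is one of our generators. For the
converse, write the first factor of one of our generators as $w^{-1}sw$,
replacing $w$ by $sw$ if necessary so that $\hgt(swH)>\hgt(wH)$.

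Rains and Vazirani conjectured the following.

\begin{thm}\label{thm:normal}
For every quasiparabolic subgroup $H$, the subgroup $N$ is quasiparabolic.
\end{thm}

\begin{proof}
Use a bar for images in $\F_2[W/N]$. If $h\in H$, its inversions outside $H$
cancel in pairs modulo $N$, by Theorem \ref{thm:parity}. Thus
$\overline{\delta h}\in\F_2[H/N]$. For $n\in N$ put
$\phi(n)=\overline{\delta n}$, so that
\begin{equation}\label{eq:phi}
\overline{\delta(wn)}=\overline{\delta w}+w\phi(n).
\end{equation}
Since $N$ acts trivially on $H/N$, the map $\phi:N\to\F_2[H/N]$ is a
homomorphism. It suffices to prove that $\phi=0$.

For each coset $c\ne H$ containing a reflection, choose one, say $r_c$.
Define $f_c(t)=\phi(r_ct)$ for reflections $t\in c$ and $f_c(t)=0$ for other
reflections, and extend additively to finite sets. For $n\in N$ we have
\[
0=\overline{\delta^2n}=\sum_{t\in\Inv(n)}\overline{\delta(nt)}.
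\]
The terms with $t\in H$ are supported over the coset $H$. The terms with
$t\in c$ are even in number, so by \eqref{eq:phi} their sum is
$nr_cf_c(\Inv(n))$, which is supported over $nc$. These supports are
disjoint. Hence
\begin{equation}\label{eq:fc}
f_c(\Inv(n))=0\qquad\text{for all }n\in N.
\end{equation}

Now let $r\in c$ be a reflection. Conjugation by $r$ preserves the set of
reflections in $c$, and for $t$ in this set,
\[
f_c(rtr)=\phi(r_cr)+\phi(tr_c)+\phi(r_cr)=f_c(t).
\]
So $f_c$ is invariant under conjugation by $r$. If $r=w^{-1}sw$, then
\eqref{eq:cocycle} gives $\Inv(r)=\{r\}+\Inv(w)+r\Inv(w)r$. Therefore
$f_c(\Inv(r))=f_c(r)$. For two reflections $r,r'\in c$ we conclude that
\[
\phi(rr')=f_c(r)+f_c(r')=f_c\bigl(r'\Inv(r)r'+\Inv(r')\bigr)
=f_c(\Inv(rr')),
\]
and this vanishes by \eqref{eq:fc}.
\end{proof}

The next statement was conjectured in a remark in \cite[\S3]{RV}.

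\begin{thm}\label{thm:closure}
Let $H$ be quasiparabolic, and let $W_I$ be the smallest standard parabolic
subgroup containing it. Then $H$ is quasiparabolic in $W_I$, and every
conjugate parabolic subgroup containing $H$ contains $W_I$.
\end{thm}

\begin{proof}
The first claim follows from Theorem \ref{thm:parity}. For the second,
suppose a product $rr'$ of distinct reflections lies in $W_J$. Then so do
its inversions, and Lemma \ref{lem:rotation} gives $r\in W_J$. This property
passes to every conjugate $P$ of $W_J$.

Let $H\subset P$ and $h\in H$. An inversion $r$ of $h$ either lies in $H$ or
has $rr'\in H$ for another inversion $r'$. In both cases $r\in P$. By
\eqref{eq:ri}, the group generated by $\Inv(h)$ contains every letter of a
reduced word for $h$. Thus $W_I\subset P$.
\end{proof}

\section{Involutions}\label{sec:inv}

Let $W^+$ be the extension of $W$ by its diagram automorphisms, which have
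length $0$. We give a $W$-conjugacy class of involutions in $W^+$ the height
function $\ell/2$, shifted if necessary to be integral. An element is
\emph{minimal} if no simple reflection lowers its height. An involution
$\iota$ is \emph{perfect} if $(r\iota)^4=1$ for every reflection $r$.

We use three facts from \cite[\S\S2, 4]{RV}. Quasiparabolicity is preserved
by restriction to a standard parabolic subgroup. A minimal element of a
quasiparabolic set is the only element of least height in its orbit, and its
stabilizer is quasiparabolic. Every class of perfect involutions is
quasiparabolic.

The following lemma goes back to Richardson \cite{Ric}.

\begin{lem}\label{lem:minimal}
A minimal involution has the form $\iota=w_J\theta$, where $\theta$ is a
diagram automorphism preserving $J$ and $\theta^2=1$. The roots $\alpha$ with
$\iota\alpha=-\alpha$ are exactly those in $\Phi_J$.
\end{lem}

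\begin{proof}
Let $J=\{s:\iota\alpha_s<0\}$. For $s\in J$ we have
$\iota\alpha_s=-\alpha_s$, since otherwise $\ell(s\iota s)=\ell(\iota)-2$.
So $\iota$ negates $\Phi_J$, and $W_J$ is finite. The element
$\theta=w_J\iota$ takes all simple roots to positive roots and is thus a
diagram automorphism. It preserves $J$, and $\theta^2=1$ because $\iota$
commutes with $w_J$. Finally, $w_J\theta$ changes the sign of no root outside
$\Phi_J$.
\end{proof}

\begin{thm}\label{thm:inv}
Let $\iota=w_J\theta$ be a minimal involution. Its $W$-conjugacy class is
quasiparabolic if and only if its $W_K$-conjugacy class is quasiparabolic for
every set $K=J\cup\{s,\theta(s)\}$, $s\in S$, such that $W_K$ is finite.
\end{thm}

\begin{proof}
Necessity follows by restriction. For sufficiency, let $H$ be generated by
$W_J$ and the centralizers of $\iota$ in these groups $W_K$. Then $H$
centralizes $\iota$, and is quasiparabolic by Corollary \ref{cor:join}.

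We claim that $w\in H$ whenever $w\iota w^{-1}$ is minimal. We use induction
on $\ell(w)$, as in the theory of normalizers of parabolic subgroups
\cite{BH}. We may assume that $w\ne1$ is shortest in $wW_J$. Write
$w\iota w^{-1}=w_{J'}\theta$. By Lemma \ref{lem:minimal}, $w$ takes the
positive roots of $\Phi_J$ onto those of $\Phi_{J'}$. Hence $ww_J=w_{J'}w$,
and $w$ commutes with $\theta$.

Choose $s$ with $w\alpha_s<0$. Both $w\alpha_s$ and $w\alpha_{\theta(s)}$ are
negative roots outside $\Phi_{J'}$. So $ww_J=w_{J'}w$ makes every simple root
in $K=J\cup\{s,\theta(s)\}$ negative. It follows that $W_K$ is finite and
\[
\ell(ww_Jw_K)=\ell(w)+\ell(w_J)-\ell(w_K)<\ell(w).
\]
The involution $w_K\iota w_K$ has the same length as $\iota$, so it equals
$\iota$ by the hypothesis on $K$. Thus $w_Jw_K\in H$, and induction applied
to $ww_Jw_K$ proves the claim.

We conclude that $H$ is the centralizer of $\iota$, and that $\iota$ is the
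only minimal element of its class. Since every other element can be lowered
by a simple reflection, the height on the class agrees, up to a shift, with
the height on $W/H$.
\end{proof}

\begin{cor}\label{cor:perfect}
Let $\iota\in W^+$ be an involution such that, for every reflection $r$, the
order of $r\iota$ divides $4$ or is infinite. Then the class of $\iota$ is
quasiparabolic.
\end{cor}

\begin{proof}
We may take $\iota$ minimal. It is then perfect for each finite group $W_K$
of Theorem \ref{thm:inv}.
\end{proof}

\section{Nil-Hecke modules}\label{sec:nil}

Let $V$ be a finite-dimensional representation of $W$ over a field $k$.
Suppose that each $s\in S$ negates a nonzero linear form $\alpha_s$ and
fixes its kernel pointwise. Suppose also that the \emph{root}
$\alpha_r=w\alpha_s$ depends up to sign only on $r=wsw^{-1}$. Let $Q$ be
obtained from $k[V]$ by inverting the roots. In the skew group ring
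$W\ltimes Q$ put
\[
\partial_r=(1-r)\alpha_r^{-1}.
\]
Then $\partial_r^2=0$ and $r=1-\partial_r\alpha_r$. We assume that the
$\partial_s$ satisfy the braid relations. These assumptions hold for the dual
of the geometric representation of any Coxeter group, and for $S_n$ acting
on $k^n$ over any field \cite{Dem,Hil,KK}.

Products along reduced words give elements $\partial_w$ of degree $-\ell(w)$,
where linear forms have degree $1$. They satisfy
\begin{equation}\label{eq:leading}
\partial_w=\pm w\prod_{r\in\Inv(w)}\alpha_r^{-1}
+\text{terms supported on shorter elements}.
\end{equation}
The \emph{nil-Hecke ring} is the subring $\NH=\bigoplus_w\partial_wk[V]$. It
contains $W$ and every $\partial_r$.

\begin{defn}\label{defn:model}
Let $H$ be quasiparabolic, and let $U\subset V$ be an $H$-stable subspace on
which no root vanishes. Call two reflections \emph{parallel} if their roots
are proportional on $U$. We say that $U$ is a \emph{model} for $H$ if each
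parallel class $E$ satisfies one of the following.
\begin{itemize}
\item[(a)] $E\subset H$.
\item[(b)] $E$ is the set of all reflections in a coset other than $H$.
\item[(c)] Each element of $E$ lies outside $H$ and is the only reflection in
its coset.
\end{itemize}
\end{defn}

Fix a model $U$. Let $A=k[U]$, with fraction field $F$. The space
$F[W]=\bigoplus_w wF$ is a left $W\ltimes Q$-module, with
\[
f\cdot w\varphi=w\,(w^{-1}f)|_U\,\varphi\qquad(f\in Q,\ \varphi\in F).
\]
As $U$ is $H$-stable, this action commutes with right multiplication by the
skew group ring $F[H]=H\ltimes F$. Put
\[
M=\NH\cdot1\subset F[W],\qquad M_H=M\cap F[H].
\]
By \eqref{eq:leading}, $M$ is a free right $A$-module on the elements
$\partial_w\cdot1$, so $M\cong\NH\otimes_{k[V]}A$. Since the two actions
commute, $MM_H=\NH\cdot M_H\subset M$. Thus $M_H$ is a graded ring and $M$ is
a right $M_H$-module.

\begin{thm}\label{thm:free}
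Let $U$ be a model for $H$, and choose a shortest representative $w_x$ of
each coset $x\in W/H$. Then $M$ is a free right $M_H$-module with basis
$\{\partial_{w_x}\cdot 1\}$.
\end{thm}

\begin{proof}
For $m\in F[W]$, let $m_x$ be the part supported on the coset $x$. Put
$\lambda_x=\prod_{r\in\Inv(w_x)}\alpha_r$. If $n\in F[H]$, then
\[
\partial_{w_x}n=\pm w_x\lambda_x^{-1}n
+\text{terms on cosets lower than }x.
\]
So each $m\in F[W]$ is uniquely a sum $\sum_x\partial_{w_x}n_x$ with
$n_x\in F[H]$. We must show that $m\in M$ implies $n_x\in M$.

As in equivariant localization \cite{GKM}, we reduce to codimension one.
Being free over $A$, the module $M$ is the intersection of its localizations
$M_\p$ at primes $\p$ of height one. Fix such a prime. By successively
removing highest cosets, it suffices to prove the following.
\begin{itemize}
\item[$(*)$] If $m\in M_\p$, and $x$ has greatest height among the cosets in
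its support, then $\lambda_xw_x^{-1}m_x\in M_\p$.
\end{itemize}

We first construct bases of $M_\p$. Let $E$ be the set of reflections whose
restricted roots lie in $\p$; it is empty or a parallel class. Let $\lambda$
generate $\p$, and put $P=\langle E\rangle$ and
$\ell_E(w)=|\Inv(w)\cap E|$. Since $r\alpha_t\in\alpha_t+k\alpha_r$, the set
$E$ is stable under conjugation by $P$.

In a word for $w$, call the $i$th letter \emph{active} if the reflection
$r_i$ of \eqref{eq:ri} lies in $E$. There are at least $\ell_E(w)$ active
letters; call the word \emph{tight} if there are exactly that many. Deleting
active letters keeps the product in $wP$, and does not affect which of the
remaining letters are active. Given a tight word, replace each active letter
$s$ by $\partial_s$ and apply the product to $1$. This gives an element of
$M$ of the form
\begin{equation}\label{eq:ew}
e_w=c\,w\lambda^{-\ell_E(w)}
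+\text{terms on elements $w'\in wP$ with $\ell_E(w')<\ell_E(w)$},
\end{equation}
with $c\in k^\times$. If we use reduced words, the $w'$ are also shorter than
$w$, and comparison with \eqref{eq:leading} shows that the $e_w$ form an
$A_\p$-basis of $M_\p$. By triangularity with respect to $\ell_E$, the same is
then true for any choice of tight words.

\smallskip\noindent
\emph{Case (a), or $E$ empty.} Here $P\subset H$, so each $e_w$ is supported
on one coset of $H$. Hence $m_x\in M_\p$, and $(*)$ follows.

\smallskip\noindent
\emph{Case (c).} Theorem \ref{thm:parity} gives $\ell_E(h)=0$ for all
$h\in H$. So for any coset $y$, concatenating reduced words for $w_y$ and $h$
gives a tight word for $w_yh$. With this choice, all but the first term of
\eqref{eq:ew} lie on cosets lower than $y$. It follows that $m_x$ is an
$A_\p$-combination of the elements $w_xh\lambda^{-j}$, where
$j=|h^{-1}\Inv(w_x)h\cap E|$. Multiplying such an element by
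$\lambda_xw_x^{-1}$ gives
\[
h\,(h^{-1}\lambda_x)|_U\,\lambda^{-j}\in hA_\p\subset M_\p.
\]

\smallskip\noindent
\emph{Case (b).} Fix $r\in E$. The even subgroup $P^0$ lies in $H$, while
$rP^0\subset rH\ne H$. Let $M_P$ and $M^0$ consist of the elements of $M_\p$
supported on $P$ and on $P^0$ respectively. Our basis shows that
\[
M_\p=\bigoplus_{wP\in W/P}wM_P.
\]
Moving the inactive letters to the left, we also see that $M_P$ is spanned
over $A_\p$ by elements $p\,\partial_{t_1}\cdots\partial_{t_j}\cdot1$ with
$p\in P$ and $t_i\in E$.

Let $t,t'\in E$, with $\alpha_{t'}|_U=c\,\alpha_t|_U$, and let $n\in M^0$.
A polynomial acts on $F[H]$ through its restriction to $U$. Therefore
\[
n':=t(c\,\partial_{t'}-\partial_t)n=(1-tt')\alpha_t^{-1}n
\]
lies in $M^0$, and
\[
c\,\partial_{t'}n=\partial_tn+tn'=n'+\partial_t(n-\alpha_tn').
\]
Thus the $A_\p$-module $M^0+\partial_tM^0$ is independent of $t\in E$. It
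contains $1$ and is stable under each $t$ and each $\partial_t$, so it equals
$M_P$. In particular, the part of any element of $M_P$ supported on $P^0$
lies in $\alpha_t^{-1}M^0$, for every $t\in E$.

Now let $h\in H$ and $w=w_xh$. The part of $m$ on $wP$ is $wm'$ for some
$m'\in M_P$. Let $m''$ be the part of $m'$ on $P^0$. The contribution of
$wP$ to $\lambda_xw_x^{-1}m_x$ is
\[
h\,(h^{-1}\lambda_x)\,m''.
\]
The coset $wrH$ is adjacent to $x$. If it is higher than $x$, then $m$
vanishes on it, so $m''=m'\in M_\p$. If it is lower, Theorem
\ref{thm:parity} gives $wrH=w_xtH$ for some $t\in\Inv(w_x)$. Then
$h^{-1}th\in rH$, so $h^{-1}\lambda_x$ is divisible by the root of a
reflection in $E$. In either case the contribution lies in $M_\p$. This
proves $(*)$.
\end{proof}

\begin{rem}
In the real setting, $U=V$ is a model for $W_I$. The theorem then says that
the nil-Hecke ring of $W$ is free over that of $W_I$.
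\end{rem}

\section{Poincar\'e series}\label{sec:PS}

Write $\PS_W(q)=\sum_wq^{\ell(w)}$ and $\PS_{W/H}(q)=\sum_xq^{\hgt(x)}$, and
let $\PS_H(q)\in\Z[[q]]$ be their quotient. Applying $\otimes_Ak$ to Theorem
\ref{thm:free} gives the following interpretation.

\begin{cor}\label{cor:positive}
If $H$ has a model, then
\[
\PS_H(q)=\sum_{d\ge0}\dim_k(M_H\otimes_Ak)_{-d}\;q^d.
\]
In particular, $\PS_H(q)$ has nonnegative coefficients.
\end{cor}

We identify $M_H$ in two situations.

\begin{thm}\label{thm:chevalley}
Let $V$ be the real reflection representation of a finite Coxeter group, or
the permutation representation of $S_n$ over any field. If $U$ is a model for
$H$, then $M_H\cong\Hom_{A^H}(A,A)$ as graded $A$-modules. In particular, if
$k[U]^H$ is a polynomial ring with generators of degrees $d_1,\dots,d_m$,
then
\[
\PS_H(q)=\prod_{i=1}^m\frac{1-q^{d_i}}{1-q}.
\]
\end{thm}

\begin{proof}
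In these cases $k[V]$ is free over $B=k[V]^W$, and the map
\[
\sum_w wf_w\longmapsto\Bigl(g\mapsto\sum_w w^{-1}(g)f_w\Bigr)
\]
identifies $\NH$ with $\Hom_B(k[V],k[V])$; see \cite{Dem,Hil}. Base change
identifies $M$ with $\Hom_B(k[V],A)$ and $F[W]$ with $\Hom_B(k[V],F)$.

An element of $M_H$ gives a map that factors through restriction to $U$ and
is $A^H$-linear. Conversely, an $A^H$-linear map $A\to A$ extends to an
$F^H$-linear endomorphism of $F$. By Galois theory it is an $F$-combination of
elements of $H$, so its composite with restriction lies in $M\cap F[H]$.
This proves the isomorphism.

If $A^H$ is polynomial, then $A$ is free over it, and the stated product
counts a homogeneous basis by degree. Now apply Corollary
\ref{cor:positive}.
\end{proof}

For a diagram automorphism $\theta$, the fixed subgroup $W^\theta$ is a
Coxeter group. Its simple generators are the elements $w_K$, for the
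$\theta$-orbits $K\subset S$ with $W_K$ finite, and length in $W$ is additive
along its reduced words \cite{GI}. The next result is due to Hultman
\cite[\S5]{Hul} for finite $W$.

\begin{thm}\label{thm:fold}
Let $W$ be any Coxeter group, and let $\theta$ be a diagram involution such
that $m(s,\theta(s))\in\{1,2,\infty\}$ for all $s\in S$. Then $H=W^\theta$ is
quasiparabolic, and $\PS_H(q)$ is the Poincar\'e series of $H$ as a Coxeter
group.
\end{thm}

\begin{proof}
Each simple generator $\sigma$ of $H$ is a simple reflection $s$ or a product
$s\theta(s)$ of two commuting ones. These are paired in $H$, so $H$ is
quasiparabolic.

Let $V$ be the dual of the geometric representation. We show that
$U=V^\theta$ is a model. The restricted simple roots, one for each
$\theta$-orbit, form a basis of $U^*$. So no root vanishes on $U$, and the
reflections parallel to $s$ are those of $\langle s,\theta(s)\rangle$.

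Let $T$ be the set of $H$-conjugates of the simple reflections with
$m(s,\theta(s))\le2$. It is a union of parallel classes, and by
\eqref{eq:cocycle} it contains the inversions of every element of $H$. A
reflection outside $T$ cannot lie in $H$, since it is its own inversion. By
Lemma \ref{lem:rotation}, it is the only reflection in its coset. The classes
outside $T$ thus satisfy (c).

A class in $T$ is $H$-conjugate to some $\{s,\theta(s)\}$. It satisfies (a)
if $s=\theta(s)$. Otherwise, suppose that $r$ is a reflection with $rH=sH$.
Then $r\in T\setminus H$, so $r$ and $\theta(r)$ are distinct and commute.
Also $sr\in H$ gives $s\theta(s)=r\theta(r)$. This element negates
$\alpha_r$, so $r\in\{s,\theta(s)\}$. The class therefore satisfies (b).

For each generator $\sigma$, the element $D_\sigma=(1-\sigma)\alpha_s^{-1}$
of $F[H]$ lies in $M_H$, since it equals $\partial_s\cdot1$ or
$(\partial_s+s\partial_{\theta(s)})\cdot1$. For $h\in H$, let $D_h$ be the
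product of these along a reduced word in $H$. Then
\[
D_h=\pm h\mu_h^{-1}+\text{terms on shorter elements of }W,
\]
where $\mu_h$ is the product of one restricted root from each parallel class
in $\Inv(h)$. By Corollary \ref{cor:positive}, it remains to show that the
$D_h$ span $M_H$ over $A$.

Let $h$ be a longest element in the support of $m\in M_H$. By
\eqref{eq:leading}, the denominator of its coefficient divides
$\prod_{r\in\Inv(h)}\alpha_r|_U$. Consider a class $E=\{t,t'\}\subset T$ of
size two. In the notation of case (b) above, $M_P$ has basis
\[
1,\quad(1-t)\lambda^{-1},\quad(1-t')\lambda^{-1},\quad
(1-t)(1-t')\lambda^{-2}.
\]
In an element supported on $P^0$, the coefficient of the last basis vector
must be divisible by $\lambda$. Hence the coefficient of $h$ in $m$ has at
most a simple pole along $\lambda$, and its denominator divides $\mu_h$. We
can therefore subtract an $A$-multiple of $D_h$ and continue by induction.
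\end{proof}

\section{Examples}\label{sec:egs}

\begin{eg}
Let $g=(st)^j$ with $s,t\in S$. For this word of length $2j$, the reflections
\eqref{eq:ri} satisfy $r_ir_{i+j}=g^{\pm1}$. So $g$ is paired in
$\langle g\rangle$. Consequently, in any Coxeter group, every subgroup
generated by simple reflections and elements $(st)^j$ is quasiparabolic.
\end{eg}

\begin{eg}
For $n\ge2$, consider the involution $s_1s_3\cdots s_{2n-1}$ in
$\tilde A_{2n-1}$ or $\tilde C_{2n}$. Theorem \ref{thm:inv} reduces its class
to those of $s_1s_3$ in $A_3$ and of a reflection in $B_2$. Both are perfect,
so the class is quasiparabolic. In type $\tilde A$ this recovers Zhang's
result \cite{Zh}.

The theorem also applies to the diagram involutions $s_i\mapsto s_{i+n}$ and
$s_i\mapsto s_{-i}$ of $\tilde A_{2n-1}$, and $s_i\mapsto s_{2n-i}$ of
$\tilde C_{2n}$. For these three, Theorem \ref{thm:fold} identifies
$\PS_H(q)$ with the Poincar\'e series of an affine Weyl group. Its zeros and
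poles are thus roots of unity, as predicted in \cite[\S8]{RV}.
\end{eg}

\begin{eg}
Lusztig's subgroup $H_4\subset E_8$ \cite{Lus} is generated by four products
of two commuting simple reflections, so it is quasiparabolic. As an
$H_4$-module, $V$ is the sum of the reflection representation $U$ and its
Galois conjugate. The roots of $E_8$ restrict on $U$ to two proportional
copies of the root system $H_4$. Each parallel class consists of two
commuting reflections whose product is a reflection of $H_4$.

Conversely, a product of two distinct reflections that lies in $H_4$ must act
as a reflection on each summand, and its $(-1)$-eigenplane determines the two
factors. So $U$ is a model. Theorem \ref{thm:chevalley} gives the degrees
$2,12,20,30$ observed in \cite[\S8]{RV}.
\end{eg}

\begin{eg}
Let $H=\AGL_3(2)\subset S_8$, with the points of $\F_2^3$ numbered so that
$H$ is quasiparabolic \cite[\S9]{RV}. Let $U\subset\F_2^8$ be the space of
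affine functions, that is, the extended Hamming code. The root of the
transposition $(a\,b)$ is $f\mapsto f(a)-f(b)$. So $(a\,b)$ and $(c\,d)$ are
parallel exactly when $a-b=c-d$. This is also the condition for their product
to be an affine transformation, and no transposition is affine. Thus $U$ is a
model. In the same way, the linear functions on the seven nonzero points give
a model for $\GL_3(2)\subset S_7$.

The transitive subgroup $\Alt_5\subset S_6$ is the affine stabilizer of a
hyperoval in $\F_4^2$. The $15$ secants fall into five directions, giving
$15$ pairs of parallel secants. These correspond to the $15$ involutions of
the group, which contains no transpositions or $3$-cycles. So the affine
functions on the six points again form a model.

The three invariant rings are polynomial, with degrees $4,6,7,8$, then
$4,6,7$, and $2,5,6$ respectively \cite[\S9]{RV}. Theorem
\ref{thm:chevalley} shows that these characteristic $2$ degrees must appear
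in $\PS_H(q)$.
\end{eg}

\end{document}
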